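\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\zz}{\mathbb Z}
\newcommand{\meta}{\mathcal M}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}

\begin{document}
\title{Almost All Polyomino Tilings Are Connected by Recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recombination move replaces two tiles of a $t$-omino tiling by two other $t$-ominoes. These are the moves of the ReCom Markov chain for sampling redistricting plans, and locked tilings show that they do not always connect the tilings of a grid. We prove that, for every fixed $t\ge4$, they connect almost all tilings: one component contains all but an $e^{-\Omega(mn)}$ fraction of the $t$-omino tilings of the $m\times n$ grid. In fact, any two tilings are connected as soon as each contains, somewhere, a square of a certain constant size filled with parallel straight tiles.

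The threshold is sharp, since for $t=3$ every component contains an $O(1/(mn))$ fraction of the tilings. This settles a question of Tucker-Foltz for every tile size. We also show that for every $t$ there is an $r$ such that recombining $r$ tiles at a time connects \emph{all} $t$-omino tilings of every large rectangle.
\end{abstract}

\section{Introduction}

A common way to test a redistricting plan for gerrymandering is to compare it with a large random sample of other plans. Here a plan is a partition of a graph into connected districts of equal population. The standard sampler is the \emph{ReCom} Markov chain \cite{ReCom}, which repeatedly merges two districts and splits their union again. Its output can only be representative if the chain is able to reach most plans.

The basic test case is the grid graph $G(m,n)$ with $m$ rows and $n$ columns. A plan whose districts have $t$ vertices each is then a tiling by $t$-ominoes. Following Tucker-Foltz \cite{TF}, the \emph{metagraph} $\meta(G(m,n),t)$ has these tilings as vertices, two being adjacent if they differ in exactly two tiles. We call such a change a \emph{move}. For $t=2$ the metagraph is connected \cite{Thurston}. For $t=3,4,5,6$, however, there are \emph{locked} tilings, which admit no move at all, and for $t=3,4$ they occur on arbitrarily large squares \cite{TF}. Thus ReCom is not irreducible. What matters for sampling is how much it misses, and this is the last open problem of \cite{TF}:
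\begin{center}
\emph{Does a single component of the metagraph contain almost all tilings?}
\end{center}
Tucker-Foltz expected the answer to be yes for $t\ge4$ and no for $t=3$. We prove both statements. Besides the uniform distribution, we treat the \emph{spanning tree distribution}, which weights a tiling by the product of the numbers of spanning trees of its tiles.

\begin{theorem}\label{thmGiant}
For every $t\ge4$ there are $\eta>0$ and $n_0$ such that, whenever $m,n\ge n_0$ and $t\mid mn$, one component of $\meta(G(m,n),t)$ has probability at least $1-e^{-\eta mn}$ under both the uniform distribution and the spanning tree distribution.
\end{theorem}

There are at most $4^{mn}$ tilings, so the order $mn$ in the exponent is best possible whenever the metagraph is disconnected. Membership in the giant component has a local certificate. A \emph{bar} is a vertical straight $t$-omino. A \emph{seed} in a tiling is a rectangle that has side lengths divisible by $t$ and is a union of bars of the tiling.

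\begin{theorem}\label{thmSeed}
For every $t\ge4$ there is a multiple $L$ of $t$ such that, for all $m$ and $n$, all tilings that contain an $L\times L$ seed lie in the same component of $\meta(G(m,n),t)$.
\end{theorem}

Nothing is assumed about the tiling outside the seed. As a consequence, take any lazy chain that is reversible for one of the two distributions and gives every move positive probability, such as reversible ReCom \cite{RevReCom}. Started from a tiling with an $L\times L$ seed, it converges to a distribution within total variation distance $e^{-\eta mn}$ of its target.

A natural remedy for locked tilings, also raised in \cite{TF}, is to allow \emph{$r$-way moves}, which replace up to $r$ tiles at once. We show that this works, with $r$ independent of the size of the grid.

\begin{theorem}\label{thmMultiway}
For every $t\ge2$ there are $r$ and $n_0$ such that $r$-way moves connect all $t$-omino tilings of $G(m,n)$ whenever $m,n\ge n_0$ or $m=n$.
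\end{theorem}

With ordinary moves, trominoes are a true exception.

\begin{theorem}\label{thmTromino}
There are $\kappa$ and $n_0$ such that, whenever $m,n\ge n_0$ and $3\mid mn$, every component of $\meta(G(m,n),3)$ contains at most a $\kappa/(mn)$ fraction of the tilings.
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{r|l|l}
Tile size $t$ & Share of the largest component & Bounded multiway moves\\\hline
$2$ & $1$ \cite{Thurston} & Connect all tilings \cite{Thurston}\\
$3$ & $O(1/(mn))$ & Connect all tilings\\
$\ge4$ & $1-e^{-\Omega(mn)}$ & Connect all tilings
\end{tabular}
\caption{\label{tabSummary}Connectivity of the $t$-omino tilings of a large $m\times n$ grid.}
\end{table}

Table~\ref{tabSummary} summarizes the results. In Section~\ref{secStrips} we show that a strip of bars can absorb any number of defects without growing. In Section~\ref{secGrow} we use such a strip to straighten the tiles around a seed until the seed fills the grid, which proves Theorem~\ref{thmSeed}. In Section~\ref{secPlant} we show that a seed can be inserted into any tiling by a change of bounded size, which gives Theorems~\ref{thmGiant} and~\ref{thmMultiway}. Section~\ref{secTromino} treats trominoes. None of the proofs uses a computer.

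\subsection{Related Work on Recombination}

With three districts whose sizes may vary by $\pm1$, ReCom is irreducible on triangular regions of the triangular lattice \cite{Cannon} and on rectangular grids \cite{Akitaya}. Under exact balance much less is known. Tucker-Foltz \cite{TF} proves connectivity for trominoes on grids with at most three rows. Emre, Jerison and Veomett \cite{EJV} prove it for districts of size two in triangles of the triangular lattice, and for three districts on $G(3,n)$. Closest to Theorem~\ref{thmMultiway} is the computer-assisted result of Akitaya, Cannon, Herschlag, Schoenbach, Tapp and Tucker-Foltz \cite{BUD} that the balanced up-down walk, whose steps can change many tiles, connects the tromino tilings of a rectangle. We know of no earlier connectivity theorem for tilings of large grids by arbitrary $t$-ominoes with a fixed $t\ge4$.

For restricted sets of tiles, connectivity is usually proved with the height functions of Conway and Lagarias \cite{CL} and Thurston \cite{Thurston}. We use one result of this kind. A \emph{ribbon} is a polyomino traced by a path that steps only up and right. Sheffield \cite[Theorem 1.1]{Sheffield}, extending work of Pak \cite{Pak}, proved that any two tilings of a simply connected region by ribbons of size $t$ are connected by moves. In particular, moves can \emph{rotate} a seed, that is, refill it with horizontal bars, and can rotate it back.

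Two further ideas come from elsewhere. Cutting tiles into vertical runs joined by horizontal edges also appears in the two-district argument of \cite{BUD}. The strategy of finding one droplet that invades everything comes from bootstrap percolation \cite{AL}.

\section{Tilings of Narrow Strips}\label{secStrips}

We write cells as $(x,y)$, call $y$ the \emph{height}, and let $(a,b]=\{a+1,\dots,b\}$. Two tilings of a region are \emph{connected} if moves inside the region lead from one to the other. Constants depend only on $t$, and we freely use reflected and rotated versions of our statements. In this section and the next we assume $t\ge4$. Only the proofs of Lemmas~\ref{lemCommute} and~\ref{lemGap} need more than $t\ge3$.

\subsection{Two Columns}

A tile is \emph{simple} if it lies in two adjacent columns and meets each of them in an interval, possibly empty.

\begin{lemma}\label{lemTwo}
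Let $R$ consist of the heights $(a_1,b_1]$ in one column and $(a_2,b_2]$ in the next, where $|a_1-a_2|<t$, $|b_1-b_2|<t$, and $|R|=Nt$ with $N\ge3$. Then $R$ has a tiling by simple tiles, and any two such tilings are connected.
\end{lemma}

\begin{proof}
Fill $R$ from the bottom, and let $d$ be the filled height of the second column minus that of the first. Adding $a$ cells to the first column and $t-a$ to the second changes $d$ to $d'=d+t-2a$. For $0<a<t$, the added cells are connected exactly when $d<a$ and $-d<t-a$. By parity, this amounts to $|d|+|d'|\le t-2$. Call a step $d\to d'$ \emph{admissible} if $d'\equiv d+t\pmod 2$ and
\[|d|+|d'|\le t-2\qquad\text{or}\qquad |d|+|d'|=|d-d'|=t.\]
The second alternative is a bar placed on a lowest column. Every sequence $d_0,\dots,d_N$ of admissible steps with $d_0=a_2-a_1$ and $d_N=b_2-b_1$ describes a tiling of $R$.

Every tiling by simple tiles arises in this way. Indeed, suppose the filled part is a union of its tiles and is not all of $R$. Since $|b_1-b_2|<t$, a lowest column is not yet full. Let $X$ be the tile containing its next cell. If $X$ is a bar, add it. Otherwise $X$ also contains the next cell of the other column, and again we can add it. For if that cell belonged to another tile, this tile could not cross $X$ and would be a bar, and the two parts of $X$ would then have no common height.

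Changing one term $d_j$ with $0<j<N$, keeping both adjacent steps admissible, is a move. If $|d_j|\ge2$, we may always bring $d_j$ closer to zero by $2$. So we may assume $|d_j|\le1$ for $0<j<N$, and then parity determines $|d_j|$. If $|d_0|=t-1$, the sign of $d_1$ is forced, and likewise at the other end. Every other choice of signs gives admissible steps. Hence such sequences exist and are all connected.
\end{proof}

The next lemma cuts a tile in two and passes the defect downward.

\begin{lemma}\label{lemPush}
Let a tile $A$ be the disjoint union of connected sets $A_1\ni(x,y)$ and $A_2\ni(x+1,y)$. Suppose that below $(x,y)$ come $\alpha\ge0$ more cells of $A_1$ and then a bar, and that below $(x+1,y)$ come $\beta\ge0$ more cells of $A_2$ and then a bar. Then two moves replace $A$ and these bars by three tiles: $A_1$ extended straight down in column $x$, $A_2$ extended straight down in column $x+1$, and a simple tile beneath them that meets both columns.
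\end{lemma}

\begin{proof}
Let $a=|A_1|>\alpha$ and $b=|A_2|>\beta$, and measure depth down from height $y$. Let $B$ consist of the depths $(\alpha,\alpha+b]$ in column $x$ and $(\beta,\beta+a]$ in column $x+1$. Let $B'$ be the rest of the two bars, at depths $(\alpha+b,\alpha+t]$ and $(\beta+a,\beta+t]$. Both sets have $t$ cells, and both are connected because $\alpha<\beta+a$ and $\beta<\alpha+b$. Recombine the bars into $B$ and $B'$. Then recombine $A$ and $B$ into the two extensions.
\end{proof}

Fix a multiple $K\ge2t$ of $t$. A \emph{layer} is a range of heights $(Y,Y+K]$ with $t\mid Y$. We allow layers to have ragged ends: a column with bottom \emph{phase} $u$ and top phase $u'$, both in $\zz_t=\{0,\dots,t-1\}$, contributes the heights $(Y+u,Y+K+u']$. If $u=u'$, the column can be filled with bars.

Suppose columns $x$ and $x+1$, which we call \emph{pair $x$}, have bottom phases $u,v$ and top phases $u',v'$ with $u+v\equiv u'+v'\pmod t$. A tiling of their part of the layer by simple tiles is a \emph{gate} of \emph{charge} $u'-u\in\zz_t$. By Lemma~\ref{lemTwo}, gates of every charge exist, and any two with the same phases are connected. Bars form a gate of charge zero. The same lemma lets us redistribute charge arbitrarily between two gates on the same pair in consecutive layers. In particular, a gate can \emph{slide} through bars.

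\subsection{Three Columns}

\begin{lemma}\label{lemCommute}
The constant $K$ can be chosen so that the following holds. Suppose two consecutive layers of three consecutive columns contain a gate on the left pair in one layer, a gate on the right pair in the other, and bars elsewhere. Then moves inside this region exchange the layers of the two gates and preserve their charges.
\end{lemma}

\begin{proof}
We first work with layers of height $2t$. The three phases $(u,v,w)$ have a constant sum $\sigma\in\zz_t$, so we record only $(u,w)$. A gate on the left pair changes only $u$, and one on the right pair changes only $w$. Thus a stack of gates is a walk in $\zz_t^2$ that changes one coordinate at a time. Call two walks with the same endpoints \emph{equivalent} if their stacks become connected once enough bars are added above and below. Equivalence respects concatenation, and consecutive steps in the same coordinate may be merged.

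Any stretch of the three columns tiled by simple tiles also spells a walk: list the tiles other than bars in the order in which they meet the middle column. After adding bars, the tiling is connected to the stack of this walk. To see this, use Lemma~\ref{lemTwo} to slide the listed tiles down into separate layers, lowest first.

Call a rectangle $\{u,u'\}\times\{w,w'\}$ \emph{trivial} if the two ways around it from a corner to the opposite corner are equivalent. The choice of corner does not matter. If one factor is fixed, triviality is an equivalence relation on the elements of the other. It suffices to show that every rectangle is trivial. There are finitely many cases, so any sufficiently large multiple $K$ of $2t$ then leaves room for the added bars.

Let $1\le a,b\le t-2$ and $u+v+w\equiv\sigma$. We claim that, modulo $t$,
\begin{equation}\label{eqRect}
\begin{gathered}
\{u,u-a\}\times\{w,w-b\}\text{ is trivial if}\\
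u-v\notin\{a,\dots,a+b\}\quad\text{and}\quad w-v\notin\{b,\dots,a+b\}.
\end{gathered}
\end{equation}
The conditions let us choose integer representatives with $a+b-t<u-v<a$ and $a+b-t<w-v<b$. Take the heights $(u,u+t-a]$, $(v,v+a+b]$ and $(w,w+t-b]$ in the three columns. The left interval meets both the lowest $a$ and the highest $a$ heights of the middle interval. The same holds for the right interval with $b$ in place of $a$. So this region splits into two simple tiles in two ways, which spell the two ways around the rectangle.

\emph{The case $t\ge5$.} Fix $w$ and the factor $\{w,w-1\}$. Label each $u$ by $\delta=w-v=u+2w-\sigma$, and put $\gamma=3w-\sigma$, so that $u-v=2\delta-\gamma$. For $2\le\delta'<\delta\le t$, apply \eqref{eqRect} with $a=\delta-\delta'$ and $b=1$. It shows that the labels $\delta$ and $\delta'$ are equivalent unless $\delta+\delta'\equiv\gamma$ or $\gamma+1$. These exceptional pairs form a graph of maximum degree at most two. It has no $4$-cycle, since the two sums would alternate along one and force $2\gamma\equiv2(\gamma+1)$. It therefore has no spanning complete bipartite subgraph on the $t-1\ge4$ labels $2,\dots,t$, so its complement is connected. Hence all values of $u$ are equivalent, except perhaps the value $u^*$ with label $1$.

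By mirror symmetry, $\{u,u-1\}\times\{w,w-1\}$ is trivial unless $2u+w-\sigma\in\{1,2\}$. This exception cannot hold for both $u=u^*$ and $u=u^*+1$. So $u^*$ is equivalent to $u^*-1$ or to $u^*+1$. All rectangles with a factor $\{w,w-1\}$ are thus trivial, and hence so are all rectangles.

\emph{The case $t=4$.} A vertical translation by one adds $3$ to $\sigma$, so we may assume $\sigma=0$. Write $03$ for $\{0,3\}$, and so on. Apply \eqref{eqRect} with $(a,b)=(1,1)$ at $(u,v,w)=(0,0,0),(1,2,1),(2,3,3)$, and with $(a,b)=(1,2)$ at $(0,0,0),(1,1,2)$. This gives the trivial rectangles
\[03\times03,\quad 01\times01,\quad 12\times23,\quad 03\times02,\quad 01\times02.\]
We need one more, which comes from the following move at heights $1,2,3$:
\[\begin{matrix}P&Q&\\P&Q&Q\\P&P&Q\end{matrix}
\qquad\longleftrightarrow\qquad
\begin{matrix}Q&Q&\\P&Q&Q\\P&P&P\end{matrix}\]
The left tiling spells $(0,0)\to(3,0)\to(3,2)$. In the right tiling, cut both tiles between the first two columns, using Lemma~\ref{lemPush} downward for $P$ and upward for $Q$. All tiles are then simple, and they spell $(0,0)\to(2,0)\to(2,1)\to(2,2)\to(3,2)$. Hence $23\times02$ is trivial.

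It follows that $U\times02$ is trivial for every $U$, and by symmetry so is $02\times U$. Next, $U\times23$ is trivial for $U=12$, $02$ and $03$, the last by combining $03\times03$ with $03\times02$. So it is trivial for every $U$. Likewise $U\times12$ is trivial for $U=23$ (by symmetry), for $U=02$, and for $U=01$ (combining $01\times01$ with $01\times02$), and so for every $U$. The pairs $02$, $23$ and $12$ connect $\zz_4$, so every rectangle is trivial.
\end{proof}

\subsection{Many Columns}

Fix $K$ as in Lemma~\ref{lemCommute}. A \emph{block} is a stack of nine layers, and $M=9K$ is its height. The \emph{home} of pair $x$ in a block is the second, fifth or eighth layer, according to $x\bmod3$. A \emph{band} is the region formed by consecutive columns over consecutive blocks, with given bottom and top phases whose sums agree modulo $t$. A tiling of a band is \emph{tidy} if it consists of bars and of gates in their home layers.

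The total charge on pair $x$ is determined by the band. It is the sum, over the columns up to $x$, of top phase minus bottom phase. Every distribution of these totals among the blocks is realized by a tidy tiling.

\begin{lemma}\label{lemTidy}
Any two tidy tilings of a band are connected. Moreover, a gate on two of its columns in the layer directly above or below can be absorbed, so that this layer holds bars in those columns and the band, with its new end phases, is tidy.
\end{lemma}

\begin{proof}
It suffices to carry an extra gate on pair $x$ up or down through the band. This lets us transfer any charge between the homes of that pair. The gate slides freely until the next layer holds a gate on pair $x-1$, $x$ or $x+1$. For pair $x$, we simply pass the charge through. For pair $x\pm1$, we exchange the two gates by Lemma~\ref{lemCommute}, slide the extra gate one layer further, and slide the displaced gate back home. No other gate interferes, because distinct home layers are at least three apart.
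\end{proof}

\section{Growing a Seed}\label{secGrow}

\subsection{Straightening the Tiles Above a Seed}\label{subComb}

Suppose the rectangle $[1,W]\times(H',H]$ is a union of bars, where $H'\le-4M$ and $H\ge4M$ are multiples of $t$. Let block $j$ be at heights $(jM,(j+1)M]$, with ragged ends as above. We call block $0$ of columns $1,\dots,W$ the \emph{central band}.

We keep a set of horizontal edges inside the tiles not in the central band, called \emph{rungs}. We require that each of these tiles is connected by its rungs and its vertical edges. Initially all their horizontal edges are rungs. A maximal vertical run of such a tile that is touched by no rung must be a bar. We maintain the following invariant.
\begin{quote}
The central band is tidy, and no rung touches columns $1,\dots,W$ at a height in $(-3M,3M]$.
\end{quote}
Let $h(x)$ be the largest $h\le\infty$ such that no rung touches column $x$ at a height in $(0,h]$. Initially $h(x)\ge H$. We describe everything above the central band; the same applies below it.

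\begin{lemma}\label{lemDelete}
Let $pp'$ be a rung above the central band, with both ends in columns $1,\dots,W$. Suppose that no rung touches the column of $p$ between the band and the vertical run containing $p$, and likewise for $p'$. Then, after some moves, $pp'$ can be deleted from the set of rungs without adding any other.
\end{lemma}

\begin{proof}
If the tile is connected without this rung, just delete it. Otherwise the tile falls into two parts, each containing one of the two runs, and below these runs there are only bars down to the band. Apply Lemma~\ref{lemPush}. The two extended parts need no new rungs. By Lemma~\ref{lemTwo}, the new simple tile and the bars beneath it can be turned into a gate directly above the band, followed by bars. Lemma~\ref{lemTidy} absorbs this gate.
\end{proof}

\begin{lemma}\label{lemTent}
Let $g$ be an integer function on $[x_1,x_2]\subseteq[1,W]$ with $|g(x+1)-g(x)|\le1$. If $h\ge g$ at $x_1$ and $x_2$, then moves achieve $h\ge g$ on $[x_1,x_2]$ without adding rungs.
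\end{lemma}

\begin{proof}
Among the columns with $h(x)<g(x)$, choose one with $h(x)$ least. Then $x_1<x<x_2$, and a rung at height $h(x)+1$ joins column $x$ to a column $x'=x\pm1$. We have $h(x')\ge h(x)$, either by minimality or because $h(x')\ge g(x')\ge g(x)-1$. Delete this rung by Lemma~\ref{lemDelete} and repeat.
\end{proof}

\subsection{Crossing a Diagonal}

Lemma~\ref{lemTent} extends a seed only as far as the diagonals through its corners. The next lemma gains one extra unit, whatever the tiles beyond the diagonal look like.

\begin{lemma}\label{lemGap}
Let $C=10^t$. Suppose that $[x_0,x_0+C]\subseteq[1,W]$, $y_0\ge4M$, and $h(x_0+i)\ge y_0+i$ for $0\le i\le C$. Then moves achieve $h(x_0+i)\ge y_0+i+1$ for some such $i$. All new rungs lie within $t$ columns of $[x_0,x_0+C]$.
\end{lemma}

\begin{proof}
Shift coordinates so that the hypothesis reads as follows: no rung touches the set $Z$ of cells $(x,y)$ above the band with $0\le x\le C$ and $y<x$. Put $e_i=(i,i)$ and $q_i=(i-1,i)$. We must free some $e_i$ of rungs while keeping $Z$ free of them. For $i<C$ the only possible rung at $e_i$ is $q_ie_i$, and we may assume it is always present. Let $A_i$ be the tile containing $e_i$. The run of cells of $A_i$ below $e_i$ is its \emph{tail}. We use two observations.
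\begin{enumerate}
\item[(a)] If $e_{i-1}$, $q_i$ and $e_i$ lie in one tile, then Lemma~\ref{lemDelete} deletes $q_ie_i$ and we are done. So we assume $A_{i-1}\ne A_i$ for $0<i<C$.
\item[(b)] New rungs that touch $Z$ are harmless if they all join the same two columns, because Lemma~\ref{lemDelete} deletes them from the bottom up.
\end{enumerate}
It therefore suffices to find moves, creating only harmless rungs at $Z$, that separate some $q_i$ from $e_i$ or make (a) apply.

\emph{Finding parallel paths.} The \emph{level} of $(x,y)$ is $y-x$. An interval $I\subseteq[1,C-1]$ is \emph{$j$-parallel} if there is a path of $j$ steps, the first going left and each later one going left or up, whose translate $P_i$ starting at $e_i$ lies in $A_i$ for all $i\in I$. The whole of $[1,C-1]$ is $1$-parallel, and no nonempty interval is $t$-parallel. Take the largest $j$ for which there is a $j$-parallel interval $I$ with $10^{t-j}$ elements.

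Say that $i\in I$ \emph{extends left} or \emph{extends up} if $A_i$ contains the corresponding neighbor of the last cell of $P_i$. Call $i$ \emph{terminal} if it does neither. The cell above the end of $P_i$ is the cell to the left of the end of $P_{i+1}$, so
\begin{equation}\label{eqLeft}
\text{if $i+1$ extends left, then $i$ extends left or is terminal.}
\end{equation}
A run of nonterminal indices thus consists of an initial part that extends left and a final part that extends up. By the choice of $j$, each part has fewer than $10^{t-j-1}$ elements. Hence $I$ has at least two terminal indices at distance at least $2$ from its ends. From now on we consider only such terminal indices.

Let $i$ be terminal. On levels $0,\dots,j$, all neighbors of $P_i$ lie in $P_{i-1}\cup P_i\cup P_{i+1}$. So $A_i$ is just the path formed by $P_i$ and a tail of length $t-1-j$. For the same reason, $A_{i-1}$ consists of $P_{i-1}$, a tail of some length $\tau\le t-1-j$, and possibly further cells that are attached only through the last cell of $P_{i-1}$. The tile $A_{i+1}$ has the same form.

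\emph{The exchange.} Let $a_\ell$ be the cell of $A_i$ on level $\ell$, and let $b_\ell=a_\ell-(1,1)$. Then $a_0=e_i$ and $a_1=q_i$, and the path in $A_{i-1}$ is $b_{-\tau},\dots,b_j$. Define \emph{link $\ell$} to be the grid edge $a_\ell b_{\ell-1}$ if $a_\ell$ is to the left of $a_{\ell-1}$, and the grid edge $b_\ell a_{\ell-1}$ if $a_\ell$ is above $a_{\ell-1}$. Link $1$ is of the first kind, and links $\ell\le0$ are of the second.

Exchange the $k$ cells $a_j,\dots,a_{j-k+1}$ with the $k$ cells $b_{-\tau},\dots,b_{-\tau+k-1}$. The table gives $k$, the link that connects the new $A_{i-1}$, the link that connects the new $A_i$, and the result. ``Left'' and ``up'' refer to the last step of $P_i$.
\begin{center}
\begin{tabular}{l|c|c|c|l}
Case & $k$ & $A_{i-1}$ & $A_i$ & Result\\\hline
$j\ge2$, $\tau\ge1$ & $j$ & $j$ & $1-\tau$ & $q_i$, $e_i$ separated\\
$j=1$, $\tau\ge2$ & $2$ & $1$ & $1-\tau$ & (a) applies\\
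$j=1$, $\tau=1$ & $1$ & $1$ & $-1$ & $q_i$, $e_i$ separated\\
$j\ge2$, $\tau=0$, left & $1$ & $j$ & $1$ & $q_{i-1}$, $e_{i-1}$ separated\\
$j\ge3$, $\tau=0$, up & $2$ & $j$ & $1$ & (a) applies\\
$j=2$, $\tau=0$, up & $2$ & $2$ & $0$ & $q_i$, $e_i$ separated
\end{tabular}
\end{center}
The third and sixth rows use $t\ge4$, which ensures that $a_{-2}$ and $a_{-1}$, respectively, exist. Horizontal links become rungs. Only a link $\ell\le0$ can touch $Z$, and it joins columns $i-1$ and $i$, so (b) applies.

\emph{The remaining case.} We are left with $j=1$ and with $\tau=0$ for every terminal $i$. Take consecutive terminal indices $i'<i$. Since $A_{i-1}$ has no tail, $i-1$ is not terminal, so $i'<i-1$.

If $i-1$ extends up, then $A_{i-1}$ contains the cell to the left of $q_i$. Exchange $q_i$ with $e_{i-1}$, which is adjacent to the tail of $A_i$. This separates $q_i$ from $e_i$.

Otherwise \eqref{eqLeft} shows that $i'+1$ extends left, so $A_{i'+1}$ contains the cell above $q_{i'}$. If $A_{i'+1}$ has a tail, exchange $q_{i'}$ with the lowest cell of that tail, which is adjacent to $e_{i'}$ or to the tail of $A_{i'}$. If it has no tail, there is a bar directly below $e_{i'+1}$. First exchange the top cell of this bar with the lowest cell of $A_{i'}$, and then exchange $q_{i'}$ with $e_{i'+1}$. Either way all tiles stay connected, $q_{i'}$ is separated from $e_{i'}$, and the new rungs join columns $i'$ and $i'+1$.
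\end{proof}

\subsection{Filling the Grid}

Let $s$ be a multiple of $t$ with $s>3MC$, and let $c=s+3M$.

\begin{lemma}\label{lemStretch}
Suppose a seed has width at least $4s$ and height at least $8M$, and the grid has at least $c$ rows above it and below it. Then moves produce the seed obtained from it by removing $s$ columns on each side and adding $s+t$ rows above and below.
\end{lemma}

\begin{proof}
Use the setting of Section~\ref{subComb}. For $k=0,\dots,3M$ in turn, we find a column $x_k\le1+kC$ with $h(x_k)\ge H+k+x_k-1$. Start with $x_0=1$. Given $x_k$, apply Lemma~\ref{lemTent} on $[x_k,W]$ to $g(x)=H+\min(k+x-1,\,W-x)$. Then Lemma~\ref{lemGap} on $[x_k,x_k+C]$ gives $x_{k+1}$.

Do the same from the right, with $x_{3M}$ as the far endpoint. The new rungs are near the right side, so $h(x_{3M})$ does not decrease. One more application of Lemma~\ref{lemTent} gives
\[h(x)\ge H+3M+s-1\qquad\text{for all }x\in I=[s,W+1-s].\]
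Choose $j$ with $H+s+t\le jM<H+s+t+M$. Above the central band, the columns of $I$ now consist of bars through the top of block $j$. Do the same below, down to a block $j'$.

It remains to move the gates out of the way. Blocks $-1,0,1$ of columns $1,\dots,W$ form a tidy band. By Lemma~\ref{lemTidy}, we may put the charges of pairs inside $I$ into blocks $\pm1$, and all other charges into block $0$. We choose the charges in block $-1$ so that every column of $I$ but the last has phase $0$ in block $0$. Now blocks $1,\dots,j$ of the columns $I$ form a tidy band, and we move all its charge to block $j$. Similarly we move the charge in block $-1$ to block $j'$. Strictly between blocks $j'$ and $j$, the columns $s+1,\dots,W-s$ consist of bars with phase $0$. They contain the required seed.
\end{proof}

\begin{lemma}\label{lemFull}
Consider a rectangle of any width and of height at least $8M$. Any two of its tilings in which the bottom $8M$ rows are a union of bars are connected.
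\end{lemma}

\begin{proof}
Apply Section~\ref{subComb} to the bottom $8M$ rows, with the rectangle as the whole grid. A lowest rung can always be deleted by Lemma~\ref{lemDelete}. When none is left, all tiles outside the central band are bars. The phases of the band are then determined by the top and bottom of the rectangle, and Lemma~\ref{lemTidy} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSeed}]
Let $L=6c+20M$. An $L\times L$ seed contains a seed of side $4c+20M$ with a margin of at least $c$ cells between it and each side of the grid. Given a seed at least this large with such margins, apply Lemma~\ref{lemStretch}, rotate the new seed, apply the lemma with rows and columns interchanged, and rotate back. The net effect is to enlarge the seed by $t$ on all four sides. Keep the enlargement only on the sides where the margin remains at least $c$, and repeat. We reach a seed whose four margins are all less than $c+t$.

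Place a central band halfway up this seed, and apply Lemma~\ref{lemTent} above and below it. The columns at distance at least $c+t$ from the sides of the seed are then free of rungs. Number the columns of the grid from $1$ to $n$, and choose a multiple $x$ of $t$ such that $x,\dots,x+8M+1$ are among these columns. The only tiles that cross the line between columns $x$ and $x+1$ belong to the gate on pair $x$. The number of cells to the left of this line is $xm\equiv0\pmod t$, so this gate has charge zero and can be replaced by bars. The same holds for pair $x+8M$.

Columns $x+1,\dots,x+8M$ now form a rectangle that is a union of tiles, and its bottom $8M$ rows are a union of bars. By Lemma~\ref{lemFull} we can fill its other rows with horizontal bars, and then we rotate the bottom square as well. Next apply Lemma~\ref{lemFull}, turned sideways, to the rectangle formed by columns $1,\dots,x+8M$, and fill it entirely with horizontal bars. The leftmost $8M$ columns of the grid are now a union of horizontal bars. By Lemma~\ref{lemFull} once more, all tilings of the grid with this property are connected.
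\end{proof}

\section{Planting a Seed}\label{secPlant}

The next lemma makes no claim about moves. It uses only the existence of tidy tilings, so it also holds for $t=3$, where we take $K=2t$.

\begin{lemma}\label{lemPlant}
Let $t\ge3$, and let $\ell$ be a positive multiple of $t$. There is an $R=R(t,\ell)$ with the following property. Let $Q$ be an $\ell\times\ell$ square, and suppose that the concentric square $B$ of side $\ell+2R$ lies in the grid. Then any tiling can be turned into one in which $Q$ is a seed by replacing only tiles contained in $B$.
\end{lemma}

\begin{proof}
Put the origin in $Q$, let $J=2M$, and let $\rho$ be sufficiently large in terms of $t$ and $\ell$. We retile the tiles that meet a diamond
\[\Omega=\{(x,y): y-x<\rho_1,\ y+x<\rho_2,\ -y-x<\rho_3,\ x-y<\rho_4\},\]
where $\rho-t<\rho_k\le\rho$. Thus $R=\rho+2t$ will do. Call a cell \emph{exposed} if it is outside $\Omega$ and adjacent to it. We describe the northwest side, and treat the other three sides by reflection.

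\emph{Choosing the diamond.} Take $tJ$ cells on the line $y-x=\rho$, at heights in $[\rho/4,\rho/2]$ that are at least $2J$ apart. In the tile of each, take a cell minimizing $y-x$. Some $J$ of these cells have the same value of $y-x$; let this value be $\rho_1$. These $J$ cells are exposed, their heights are more than $J+1$ apart, and their tiles avoid $\Omega$. We call them \emph{holes}.

For each tile that meets $\Omega$, every component of its part outside $\Omega$ contains an exposed cell. Split this part into connected \emph{heads}, each containing exactly one exposed cell. Heads have fewer than $t$ cells, and no hole lies in a head. We must tile the union of $\Omega$ and the heads.

\emph{Dividing the diamond into lanes.} Let $p_i=(i-\rho_1,i)$ be the exposed cell in row $i$. Unless $p_i$ is a hole, we give it a word of length $J$ in the letters $E$ (east) and $S$ (south). \emph{Lane $i$} begins with the $J$ cells visited by starting at $p_i$ and following this word. Below the first hole, all words are $E^J$. Just below the $k$th hole, the word is $E^{J-k+1}S^{k-1}$, and just above it we change the first letter to $S$. In the following lanes we shift this $S$ one place to the right at a time, until the word is $E^{J-k}S^k$. We keep that word until the next hole. Beyond the last of these changes, all words are $S^J$.

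Let the \emph{depth} of $(x,y)$ be $\rho_1-(y-x)$. At depth $d$, lane $i$ is in row $i$ minus the number of letters $S$ among the first $d$ letters of its word. So at each depth from $1$ to $J$, successive lanes are in successive rows, even across a hole. The only exception occurs when an $S$ is shifted from place $d$ to place $d+1$, which leaves one cell $z$ of depth $d$ uncovered. Let $z_1,z_2,z_3$ be the cells of depths $d-1,d,d+1$ on the lower lane, where $z_1=p_i$ if $d=1$. Together with $z$ they form a $2\times2$ square. Insert $z$ into that lane between $z_2$ and $z_3$.

Put $y_0=\lfloor2\rho/3\rfloor$ and $i_0=y_0+J$, so that lane $i_0$ reaches depth $J$ in row $y_0$. Continue each lane $i\le i_0$ east along its row. Continue each lane $i>i_0$ south, ending in row $y_0+1$. Near the left and right tips of $\Omega$ the lanes are simply rows, and near the top and bottom tips they are columns. The lanes from the four sides now partition $\Omega$, if we let the eastward and westward lanes meet in the middle of each row $|y|\le y_0$. Every exposed cell other than a hole has its own lane.

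\emph{Filling the lanes.} Complete the head at $p_i$, if there is one, with the first cells of lane $i$. Then cut the rest of the lane into consecutive groups of $t$ cells. These sets are connected: consecutive cells of a lane are adjacent except for $z_2$ and $z$, and since $t\ge3$, a tile containing both of these also contains $z_1$ or $z_3$.

The lanes that end in row $y_0+1$ may not have the right length. Together with lane $i_0$ of the northwest side, they run south in consecutive columns through rows $y_0+1,\dots,y_0+J-1$. Insert a tidy band of one block in these rows. Choose its bottom phases so that all these lanes except lane $i_0$ end with a complete bar in row $y_0+1$. Lane $i_0$ takes the phase that makes the sums agree, and continues. Do the same at the bottom of $\Omega$.

Finally, fill the horizontal lanes until they reach the strip $|x|\le\rho/4$, where they are all straight. What remains is a set of consecutive row segments. Its number of cells is divisible by $t$, so its left and right phases have the same sum. Place a tidy block, turned sideways, near each end, and horizontal bars between them. Choose the charges so that the bars in the rows of $Q$ line up with the sides of $Q$. Then $Q$ is a union of tiles, and we refill it with vertical bars.
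\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGiant}]
Apply Lemma~\ref{lemPlant} with $\ell=L$. For large $m$ and $n$, the grid contains $N=\Omega(mn)$ disjoint squares $B_1,\dots,B_N$ of side $L+2R$. Condition on the tiles that are not contained in $B_i$. The remaining region has at most $4^{|B_i|}$ tilings, each of weight between $1$ and $4^{|B_i|}$. In at least one of them, the central $L\times L$ square of $B_i$ is a seed. So this event has conditional probability at least $p=16^{-(L+2R)^2}$. The conditioning determines the corresponding events for all the other squares. Hence the probability that there is no $L\times L$ seed is at most $(1-p)^N$, and Theorem~\ref{thmSeed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMultiway}]
Squares of side less than $n_0$ are handled by taking $r\ge n_0^2$. The case $t=2$ is Thurston's theorem. For $t\ge4$, one multiway move of bounded size plants an $L\times L$ seed, and then Theorem~\ref{thmSeed} applies.

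For $t=3$, we check that the proof of Theorem~\ref{thmSeed} goes through with multiway moves of bounded size. Lemma~\ref{lemCommute} is now a single such move. For Lemma~\ref{lemGap}, let $R=R(3,3)$, take $C=4R+12$, and increase the margin $c$ by a multiple of $3$ that is at least $C$. Plant a $3\times3$ seed centered at $e_{C/2}$, and declare all horizontal edges of the new tiles to be rungs. The change lies inside the grid, above height $4M$, and strictly between the end columns of the interval. So Lemma~\ref{lemTent} clears $Z$ of rungs again without adding any. No rung touches $e_{C/2}$, as required. The rest of the proof is unchanged.
\end{proof}

\section{Tromino Tilings}\label{secTromino}

Name a bent tromino NW, NE, SW or SE according to the position of its elbow in its $2\times2$ bounding square. For a tiling $T$, let
\[\phi(T)=(\#\mathrm{NW}-\#\mathrm{SE},\ \#\mathrm{NE}-\#\mathrm{SW})\in\zz^2.\]
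The first coordinate is the classical invariant of ribbon tromino tilings \cite{CL,Pak}. Tucker-Foltz \cite{TF} reports that Chen, Stephens, Udell and Webb have found an invariant of tromino recombination. We have not seen their work, and we claim no priority for the following lemma.

\begin{lemma}\label{lemInvariant}
Moves preserve $\phi$.
\end{lemma}

\begin{proof}
A six-cell region with two different tromino tilings is connected and is not a tree, so it contains a $2\times2$ square. If it is a $2\times3$ rectangle, all three of its tilings have $\phi=0$. Otherwise the two extra cells hang from the square, and the tiling is forced unless they hang from opposite corners. By symmetry, let the square be $\{0,1\}^2$, with $p$ attached to $(0,0)$ and $p'$ attached to $(1,1)$. The move swaps $(1,0)$ and $(0,1)$ between the tiles of $p$ and $p'$. When the tile of $p$ takes $(0,1)$, it changes from straight to SE, or from NW to straight. The tile of $p'$ changes from straight to NW, or from SE to straight. The two effects on $\phi$ cancel.
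\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTromino}]
The following two tilings differ in the tiles numbered $1$, $2$ and $3$, and their values of $\phi$ differ by $(3,0)$.
\[\begin{matrix}
a&b&b&b&c&d\\ a&3&3&c&c&d\\ a&3&2&2&e&d\\ 1&1&1&2&e&e
\end{matrix}
\qquad\qquad
\begin{matrix}
a&b&b&b&c&d\\ a&3&3&c&c&d\\ a&1&3&2&e&d\\ 1&1&2&2&e&e
\end{matrix}\]
Add two rows of horizontal bars, and consider also the mirror images. This shows that the values of $\phi$ on the tilings of a $6\times6$ square do not lie on a line.

Take $\Omega(mn)$ disjoint squares as in Lemma~\ref{lemPlant}, with $\ell=6$. Call one \emph{good} if its central $6\times6$ square is a union of tiles. As in the proof of Theorem~\ref{thmGiant}, in a uniformly random tiling each square is good with probability at least some $p>0$, whatever the status of the others. So the number $N$ of good squares is $\Omega(mn)$, except with probability $e^{-\Omega(mn)}$.

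Condition on the set of good squares and on all tiles outside their central squares. The $N$ central squares are then tiled independently and uniformly. Thus $\phi$ is a constant plus a sum of $N$ independent copies of a bounded random vector in $\zz^2$ that is not supported on a line. Such a sum takes any given value with probability $O(1/N)$ \cite[Section 7]{Spitzer}. By Lemma~\ref{lemInvariant}, $\phi$ is constant on each component, and the theorem follows.
\end{proof}

\section{Open Problems}

Our theorems concern reachability for a fixed tile size, and their constants are very large. They leave the following questions open.

\begin{enumerate}
\item Does ReCom mix in polynomial time on the giant component, for fixed $t\ge4$? Our proofs give no such bound.
\item Can $r$ in Theorem~\ref{thmMultiway} be chosen independently of $t$?
\item How fast can $t$ grow with $n$ while $\meta(G(n,n),t)$ keeps a giant component? Seeds of straight tiles become very unlikely as $t$ grows, so a different certificate seems to be needed.
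\item Are two tromino tilings connected whenever they have the same value of $\phi$ and each contains a sufficiently large seed?
\end{enumerate}

\end{document}
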